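\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\LARGE\bf Compact pluriclosed 3-manifolds\\[4pt] without nontrivial subvarieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a compact complex threefold without nontrivial subvarieties is a torus as soon as it carries a pluriclosed metric and a nonzero holomorphic $2$-form. This extends the theorem of Campana, Demailly and Verbitsky to a class which contains many non-K\"ahler manifolds. Two examples show that neither hypothesis can be omitted. The proof combines a Dirac type operator attached to the metric, a numerical criterion for nefness, and a complex Hessian equation whose solution turns out to be a transverse Calabi--Yau metric.
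\end{abstract}

\section{Introduction}

Throughout, $X$ is a connected compact complex manifold. A subvariety is {\em nontrivial} if its dimension is neither $0$ nor $\dim X$. A Hermitian metric $\omega$ is {\em pluriclosed} if $dd^c\omega=0$, where $dd^c=i\de\db$. It is {\em Hermitian-symplectic} if it is the $(1,1)$-part of a closed real $2$-form; it is then pluriclosed.

K\"ahler manifolds without nontrivial subvarieties are by now well understood. In dimension $3$ they are tori \cite{CDV}, and simple threefolds are classified in \cite{CHP}. Dimension $4$ is treated in \cite{Ca,Vi}. In every dimension their classification follows from \cite{Ou} and from K\"ahler abundance, which is deduced in \cite{OA} from a subadditivity theorem that has also been announced.

Much less is known without the K\"ahler assumption. The conjectures of Streets--Tian and Fino--Vezzoni have just been proved \cite{ST,K3,CZ}. Hence the theorem of \cite{CDV} holds for Hermitian-symplectic threefolds, and for pluriclosed threefolds which are balanced. But these hypotheses force $X$ to be K\"ahler, whether or not it has subvarieties. We go beyond this range.

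\begin{theorem}\label{main}
Let $X$ be a compact complex threefold without nontrivial subvarieties which carries a pluriclosed metric. The following are equivalent:

{\rm (1)} $X$ is a torus;\qquad {\rm (2)} $h^{2,0}(X)\neq0$;\qquad {\rm (3)} $h^{0,1}(X)=h^{1,0}(X)$.
\end{theorem}

The proof is completed in Corollary \ref{end}. A nonprojective K\"ahler manifold satisfies both (2) and (3). Many non-K\"ahler pluriclosed threefolds satisfy (2), for instance the product of a primary Kodaira surface and a curve.

One would like to drop (2) and (3) altogether, or else to drop the metric. Both statements are false.

\begin{theorem}\label{ex}
There are non-K\"ahler compact threefolds $X_1,X_2$ without nontrivial subvarieties such that:

{\rm (1)} $X_1$ is pluriclosed, and its canonical bundle is semipositive;

{\rm (2)} $X_2$ has a nonzero holomorphic $2$-form, and its canonical bundle is trivial.
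\end{theorem}

In particular, pseudo-effectivity of $K_X$ cannot replace the K\"ahler hypothesis, contrary to a remark in the introduction of \cite{CDV}. For arbitrary metrics this is already visible on Oeljeklaus--Toma manifolds \cite{OV}.

We use the following two results as they stand.

\begin{theorem}\label{known}
{\rm (1) (\cite{CDV})} A compact K\"ahler threefold without nontrivial subvarieties is a torus.

{\rm (2) (\cite{ST}; see also \cite{K3})} A compact threefold with a Hermitian-symplectic metric is K\"ahler.
\end{theorem}

We therefore assume, in Sections 2 to 6, that {\em $X$ is a non-K\"ahler threefold without nontrivial subvarieties, with a pluriclosed metric $\omega$}. Proper analytic subsets of $X$ are finite and meromorphic functions are constant. Hence a nonzero section of a line bundle has no zero, and linearly independent sections of a vector bundle are generically independent. We put $h=h^{1,0}(X)$.

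\section{Holomorphic forms on pluriclosed threefolds}

Let $H=H^{1,1}_{\rm BC}(X,\R)$, and put $q(x,y)=\int x\wedge y\wedge\omega$ and $q(x)=q(x,x)$. For a metric $\theta$, choose $f>0$ with $dd^c(f\theta^2)=0$ (Gauduchon), and put $\deg_\theta x=\int x\wedge f\theta^2$. We write $\deg=\deg_\omega$.

A class of degree $0$ has a primitive representative. This gives the Hodge index theorem.

\begin{lemma}\label{HI}
If $\theta$ is pluriclosed, $x\ne0$ and $\deg_\theta x=0$, then $\int x^2\wedge\theta<0$. In particular $q$ is not semipositive on any plane of $H$, and the same holds for its Hermitian extension to $H_\C$.
\end{lemma}

Let $W$ be the space of $(1,0)$-forms $\gamma$ with $\de\db\gamma=0$, modulo the forms $\de f$. For $\gamma\in W$ the form $\de\gamma$ is holomorphic, and $c(\gamma)=i\db\gamma$ defines a class in $H_\C$. Let $V\subset H$ consist of the classes $\Re c(\gamma)$.

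The elements of $V$ pair to zero with all closed $(2,2)$-forms, and $V$ contains the class of every $d$-exact real $(1,1)$-form. Holomorphic $2$-forms are closed by Stokes' theorem, and there is an exact sequence
\begin{equation}\label{seq}
0\to\overline{H^{0,1}}\to W\xrightarrow{\ \de\ }H^{2,0}\to\overline{H^{0,2}}.
\end{equation}

\begin{lemma}\label{W}
Holomorphic $1$-forms are closed, and $\dim W\le h+1$. If $\gamma\in W\setminus H^{1,0}$, one of the following holds.

{\rm (A)} $V$ contains a class $\alpha$ with $q(\alpha)>0$ and $\deg\alpha>0$.

{\rm (B)} After multiplying $\gamma$ by a constant and changing its representative, $\gamma+\bar\gamma$ is closed. Then $\alpha=c(\gamma)$ is real, $V=\R\alpha$, $q(\alpha)=0$, and we may assume $\deg\alpha>0$.

If $\de\gamma\neq0$, then {\rm (A)} holds.
\end{lemma}

\begin{proof}
Integrating $\de\db(\gamma\wedge\bar\gamma)$ against $\omega$ gives, for $c=c(\gamma)$,
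$$q(\Re c)+q(\Im c)=\int\de\gamma\wedge\overline{\de\gamma}\wedge\omega\ge0 .$$
So holomorphic $1$-forms are closed. They form the kernel of $c:W\to H_\C$, whose image has dimension at most $1$ by Lemma \ref{HI}. If (A) fails, then $\de\gamma=0$ and $q$ vanishes on $V$. Thus $V$ is a line and $c(\gamma)$ can be made a real form, which means that $\gamma+\bar\gamma$ is closed.
\end{proof}

The next operator is inspired by Cavalcanti's Hodge theory of pluriclosed metrics \cite{Cav}. Let $L$ be a topologically trivial Hermitian holomorphic line bundle, with Chern connection $\de+\db$, real curvature form $\Theta$ and sesquilinear pairing $\{\cdot,\cdot\}$. For an $L$-valued function $F$ and an $L$-valued $(2,0)$-form $\tau$, put
$$A(F,\tau)=\de(F\omega)+\db\tau,\qquad D_L(F,\tau)=\big(\omega\wedge A(F,\tau),\ \de\tau\big).$$
Identify $\Lambda^{3,2}$ with $\Lambda^{1,0}$ by means of $\omega^2$. Up to nonzero constants on the summands, $D_L$ then has the symbol of $\de+\de^*$ on $\Lambda^{{\rm even},0}$. It is thus elliptic, of index $\chi(\cO_X)$.

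For a $(2,1)$-form $A$ write $[A]=i\int\{A,A\}$. If $\omega\wedge A=0$, then $[A]=-\|A\|^2$.

\begin{lemma}\label{id}
If $\de\tau=0$, then
$$[A(F,\tau)]=\tfrac12\int\big(i\{\de F,\de F\}-i\{\db F,\db F\}+|F|^2\Theta\big)\wedge\omega^2+\int\Theta\wedge\{\tau,\tau\}.$$
The two gradient terms are nonnegative.
\end{lemma}

\begin{proof}
By Stokes' theorem the cross term vanishes, and $[\db\tau]=\int\Theta\wedge\{\tau,\tau\}$. Put $a=\{\de F,F\}$ and $b=\{F,\db F\}$, so that $\de|F|^2=a+b$. As $\omega$ is pluriclosed, $2\de\omega\wedge\db\omega=\de\db(\omega^2)$. Expanding and integrating by parts, we get
$$[\de(F\omega)]=\int i\{\de F,\de F\}\wedge\omega^2+\tfrac12\Re\int i\db(a-b)\wedge\omega^2.$$
Now use $\db a=\{\db\de F,F\}-\{\de F,\de F\}$ and $\db b=\{\db F,\db F\}+\{F,\de\db F\}$.
\end{proof}

\begin{corollary}\label{ker}
For $L=\cO_X$, the kernel of $D=D_L$ is $H^{2,0}$. Hence $\chi(\cO_X)\le h^{2,0}$. If $K_X$ is trivial, then $h^{2,0}\ge1$; if moreover $h^{2,0}=1$, the image of $D$ contains every pair $(\Xi,0)$.
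\end{corollary}

\begin{proof}
On the kernel, Lemma \ref{id} shows that $F$ is constant and $F\de\omega+\db\tau=0$. If $F\ne0$, then $\omega+2\Re(\tau/F)$ is closed, contrary to Theorem \ref{known}(2).

If $\Omega$ trivializes $K_X$, the index is $0$ by Serre duality. The image lies in the hyperplane on which the second component is orthogonal to $\Omega$. The last assertions follow.
\end{proof}

\section{Nef classes}

Recall that $x\in H$ is {\em nef} if $x+\eps\omega+dd^c\varphi>0$ has a smooth solution for every $\eps>0$. Such a class contains a closed positive current. We use three standard results.
\begin{itemize}
\item For any metric $\theta$ and volume form $\mu$, the equation $(\theta+dd^c\varphi)^3=c\mu$ is solvable for a unique constant $c>0$ \cite{TW}.
\item A smooth real $(1,1)$-form $\xi$ satisfies $\xi+dd^c\psi\ge0$ for some distribution $\psi$ if $\int\xi\wedge G\ge0$ for all positive definite $dd^c$-closed $(2,2)$-forms $G$ \cite{La}.
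\item A quasi-plurisubharmonic function can be approximated by functions with analytic singularities, with arbitrarily small loss of positivity and of Lelong numbers \cite{De}.
\end{itemize}
On $X$ analytic singularities are isolated, so they can be removed by a regularized maximum. Thus a current $\xi+dd^c\psi\ge\eps\omega$ yields a smooth positive form $\xi+dd^c\varphi$.

For $\theta=\omega+sx+dd^c\varphi$, Stokes' theorem gives
\begin{equation}\label{vol}
\begin{aligned}
\int\theta^2\wedge\omega&=2\int\theta\wedge\omega^2-\int\omega^3+s^2q(x),\\
\int\theta^3&=3\int\theta\wedge\omega^2-2\int\omega^3+3s^2q(x)+s^3x^3 .
\end{aligned}
\end{equation}
If $\theta>0$, the integral $\int\theta\wedge\omega^2$ is comparable to $\deg\omega+s\deg x$, uniformly in $\varphi$.

Bounds of the following kind are studied in \cite{AGL}.

\begin{lemma}\label{low}
The volumes of the metrics $\omega+dd^c\varphi$ have a positive lower bound.
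\end{lemma}

\begin{proof}
Otherwise take $\varphi_j$ with $\sup\varphi_j=0$ and volumes tending to $0$. We may assume $\varphi_j\to\varphi$ in $L^1$. By \eqref{vol}, the volume of $\omega+dd^cu$ is $\int\omega^3+3\int u\,dd^c(\omega^2)$. Apply this to a regularized maximum of $\varphi_j$ and of a smooth $\psi$ with $\omega+dd^c\psi>0$. In the limit,
$$\int_{\{\varphi<\psi\}}(\omega+dd^c\psi)^3\le C\int(\psi-\varphi)_+\,\omega^3 .$$

Taking $\psi=-M$, we see that $I(M)=\int(-M-\varphi)_+\omega^3$ satisfies $-I'\le CI$. So $I$ decays at most exponentially, and by Skoda's theorem $\varphi$ has a positive Lelong number at some point.

Near this point take $\psi=\eps\log(|z|^2+\delta^2)-M$, with $\eps$ small and the logarithm cut off outside a ball. As $\delta\to0$, the left side is at least $c\eps^3$, for every $M$. The right side tends to $0$ as $M\to\infty$, a contradiction.
\end{proof}

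\begin{theorem}\label{nef}
If $\deg x>0$, $q(x)\ge0$ and $x^3\ge0$, then $x$ is nef and $x^3=0$.
\end{theorem}

\begin{proof}
Let $[0,s_0)$ be the set of $s\ge0$ for which some $\theta=\omega+sx+dd^c\varphi$ is positive. These metrics form a convex set and satisfy $\int x^2\wedge\theta\ge0$. By Lemma \ref{HI} and continuity, $\deg_\theta x>0$ for all of them.

Fix a volume form $\mu$ of mass $1$ and solve $\theta^3=c(s)\mu$. Differentiating gives $c'/c=3\deg_\theta x/\deg_\theta\theta>0$. By Lemma \ref{low}, $c(s)$ is therefore bounded below, independently of $s$ and $\mu$.

We now use an argument of Chiose \cite{Ch}. Given $G$ as above, take $\mu$ proportional to $\omega\wedge G$. Pointwise, $3(\theta\wedge G)(\theta^2\wedge\omega)\ge\theta^3(\omega\wedge G)$. So Cauchy--Schwarz gives
\begin{equation}\label{CS}
3\int(\omega+sx)\wedge G\cdot\int\theta^2\wedge\omega\ \ge\ c(s)\int\omega\wedge G .
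\end{equation}
Suppose $s_0<\infty$. By \eqref{vol} and \eqref{CS}, there is a current $\omega+s_0x+dd^c\psi\ge\eps\omega$, and hence a smooth positive form of this type. This is absurd, so $x$ is nef.

If $x^3>0$, then $c(s)\ge c's^3$ for large $s$, while $\int\theta^2\wedge\omega=O(s^2)$. Dividing \eqref{CS} by $s^3$ produces a K\"ahler current in $x$, and hence a K\"ahler form. This is excluded.
\end{proof}

In particular, the class $\alpha$ of Lemma \ref{W} is nef.

\begin{corollary}\label{alb}
We have $h\le2$. If $h>0$, we are in case {\rm (B)}, and
$$H^1(X,\C)=H^{1,0}\oplus\overline{H^{1,0}}\oplus\C(\gamma+\bar\gamma).$$
\end{corollary}

\begin{proof}
If $h\ge3$, the class $\sum i\eta_j\wedge\bar\eta_j$, for a basis $(\eta_j)$ of $H^{1,0}$, contradicts Theorem \ref{nef}. If $b_1=2h>0$, the Albanese map is nonconstant, hence finite, and the pull-back of a K\"ahler class gives the same contradiction.

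So there is a closed real $1$-form whose class lies outside $H^{1,0}\oplus\overline{H^{1,0}}$. Its $(1,0)$-part $\gamma$ lies in $W\setminus H^{1,0}$, and Lemma \ref{W} gives the rest.
\end{proof}

\section{The holomorphic Euler characteristic}

In Sections 4 to 6 we fix a nonzero holomorphic $2$-form $\sigma$, except in the proof of Corollary \ref{end}. We write $Z$ for its finite zero set, and $R=\sigma\wedge\bar\sigma$.

The first half of the next proof is a pluriclosed substitute for the hard Lefschetz theorem of \cite{DPS}.

\begin{proposition}\label{chi}
If $W\neq H^{1,0}$, then $\chi(\cO_X)\le0$.
\end{proposition}

\begin{proof}
Take $\gamma\in W\setminus H^{1,0}$.

{\em Suppose $\de\gamma=0$.} The operators $\db+z\bar\gamma$ define line bundles with curvature classes $-2\Re(\bar z\,c(\gamma))$, and these classes fill $V$. So we have a family $L_t$ with class $t\alpha$, $t>0$.

No $L_t$ has a nonzero section. At most three of the bundles $\Omega^2_X\otimes L_t$ have one: a minimal generic relation between such sections would make two of the $L_t$ isomorphic. Fix $L=L_t$, with $t$ small and $H^0(\Omega_X^2\otimes L)=0$.

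Choose weights $\varphi_\eps$ on $L$ with $\sup\varphi_\eps=0$ and $\Theta_\eps\ge-\eps\omega$. Since $t$ is small, $\int e^{-\varphi_\eps}\omega^3$ is bounded, by the uniform version of Skoda's theorem. We claim that
\begin{equation}\label{gap}
\|s\|_\eps\le C\|\db s\|_\eps
\end{equation}
for smooth sections of $L$ or $\Omega^2_X\otimes L$. Here the norms have weight $e^{-\varphi_\eps}$ and $C$ does not depend on $\eps$.

The unweighted estimate holds because $\db$ is injective. On a coordinate ball, H\"ormander's theorem gives $u$ with $\db u=\db s$ and $\|u\|_\eps\le C\|\db s\|_\eps$. The holomorphic section $s-u$ is then bounded pointwise by $C\|\db s\|_\eps$ on a smaller ball. This proves \eqref{gap}.

If $D_L(F,\tau)=0$, Lemma \ref{id} gives
$$\|A\|_\eps^2+\|\de F\|_\eps^2+\|\db F\|_\eps^2\le C\eps\big(\|F\|_\eps^2+\|\tau\|_\eps^2\big).$$
Since $\db\tau=A-\de(F\omega)$, this and \eqref{gap} force $F=\tau=0$ for small $\eps$. So the index of $D_L$ is at most $0$.

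{\em Suppose $\de\gamma\ne0$,} so that (A) holds. For $x\in H$ and large $k$, the class $x+k\alpha$ has positive degree, positive square and cube $x^3$. By Theorem \ref{nef}, applied for $x$ and $-x$, the cubic form vanishes on $H$ and $x+k\alpha$ is nef.

Let $N^*$ be the kernel of $\sigma\wedge:\Omega^1_X\to K_X$. Outside $Z$ it is a bundle of rank $2$ with trivial determinant, and $c_2(X)=c_2(N^*)$. We show that $c_2(X)\cdot K_X=0$, which gives $\chi(\cO_X)=0$. We represent $K_X$ by a form vanishing near $Z$.

If $N^*$ has a saturated subsheaf $M$ of rank one, then $c_2(X)\cdot K_X=-M^2\cdot K_X=0$.

Otherwise, choose a sequence of blow-ups $\pi$ over $Z$ such that $E=\pi^*N^*/{\rm torsion}$ is locally free. It has no subsheaf of rank one, so it is stable for every Gauduchon metric. By the theorem of Li--Yau \cite{LY} and L\"ubke's inequality, $\Delta=4c_2(E)-c_1(E)^2$ pairs nonnegatively with every pluriclosed metric upstairs.

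If $\theta$ is a pluriclosed metric on $X$, then $\pi^*\theta$ is a limit of such metrics. Hence $\Delta\cdot\pi^*(\pm K_X+k\alpha)\ge0$. As $\Delta\cdot\pi^*\alpha=0$, we get $4c_2(X)\cdot K_X=\Delta\cdot\pi^*K_X=0$.
\end{proof}

\begin{corollary}\label{alt}
If $h=0$, then $K_X$ is trivial, $\dim W=1$ and $h^{2,0}=1$.
\end{corollary}

\begin{proof}
By \eqref{seq} and Lemma \ref{W},
$$1\ge\dim W\ge h^{0,1}+h^{2,0}-h^{0,2}=1+h^{2,0}-h^{3,0}-\chi(\cO_X).$$
If $h^{3,0}=0$, then $\chi(\cO_X)\ge h^{2,0}>0$. Corollary \ref{ker} then gives $\dim W=1$, contradicting Proposition \ref{chi}. So $K_X$ is trivial, $\chi(\cO_X)=0$, and the rest follows.
\end{proof}

\section{Transverse Calabi--Yau metrics}

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of a real $(1,1)$-form with respect to $\omega$. Let $S_k$ be the elementary symmetric functions, and $\Gamma_k=\{S_1,\dots,S_k>0\}$. We call the form {\em $2$-positive} if $\lambda\in\Gamma_2$.

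\begin{lemma}\label{2pos}
If $\deg y>0$, $q(y)>0$ and $y^3=0$, then $y$ contains a smooth $2$-positive form.
\end{lemma}

\begin{proof}
Let $G$ be a smooth $(2,2)$-form lying everywhere in the interior of the cone dual to $\Gamma_2$. By Theorem \ref{nef}, $y+\eps\omega$ has a positive representative. Solve the Hessian equation of order $3$ \cite{Sz} on the product of $X$ with an elliptic curve, adding the flat metric of the curve. By uniqueness the solution is invariant under translations. We obtain $y_\eps=y+\eps\omega+dd^c\varphi$ with
$$(\lambda,1)\in\Gamma_3\subset\R^4,\qquad(S_3+S_2)\,\omega^3=a\,\omega\wedge G .$$
In particular $\lambda\in\Gamma_2$ and $\lambda_3>-1$.

Integrating gives $a\int\omega\wedge G=3q(y)+O(\eps)$, and $\int S_2(\lambda+1)\omega^3$ is bounded, both uniformly in $G$. Put $t=S_2/2S_1$. Then $\lambda-t\in\overline{\Gamma}_2$, so $y_\eps\wedge G\ge t\,\omega\wedge G$. Newton's inequality gives $S_3+S_2\le2tS_2(\lambda+1)$. By Cauchy--Schwarz,
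$$\int y_\eps\wedge G\ge c\int\omega\wedge G,$$
with $c>0$ independent of $G$ and $\eps$. The currents $T\ge-\omega$ in $y$ form a compact convex set. Letting $\eps\to0$ and applying Hahn--Banach, we find $T=y+dd^c\psi\ge-\omega$ with $T-c\omega$ weakly in $\overline\Gamma_2$.

We regularize $T$ as in \cite{BK} and \cite[\S4]{Che}. Cover $X$ by small balls on which $\omega$ is nearly constant. Since $\lambda_3\ge-1$, freezing $\omega$ costs at most a small fraction of $c$. So convolution of the local potentials at scale $\delta$ gives functions $\psi_{j,\delta}$ with $y+dd^c\psi_{j,\delta}-\frac c2\omega$ $2$-positive.

Choose functions $\beta_j\le0$ of small $C^2$ norm. We take them zero on smaller balls which still cover $X$, and at most $-b<0$ near the boundary. By \cite[Lemmas 4 and 5]{BK}, there is $\nu>0$ such that, for small $\delta$, the $\psi_{j,\delta}$ differ by less than $b/2$ wherever one of them is at least $2\nu\log\delta$.

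As $\delta\to0$, the set where some $\psi_{j,\delta}\le\frac\nu2\log\delta$ enters any neighbourhood of the set where $\psi$ has Lelong number at least $\nu/2$. The latter set is finite, by Siu's theorem. On fixed small balls around its points, consider also the functions $\nu\log\delta+C|z|^2$, with $C$ large. The regularized maximum of these and of the $\psi_{j,\delta}+\beta_j$ is the required potential.
\end{proof}

Assume now that $K_X$ has a trivialization $\Omega$, and write $\sigma=\iota_v\Omega$. The holomorphic vector field $v$ preserves $\Omega$ and vanishes exactly on $Z$. Call a form {\em basic} if it and its differential are killed by $\iota_v$ and $\iota_{\bar v}$.

We make two observations, both consequences of Liouville's theorem. A bounded function $g$ with $dd^cg$ basic is itself basic. Moreover, a fixed compact subset of $X\setminus Z$ meets all nontrivial orbits of $v$. Hence continuous basic functions on $X\setminus Z$ attain their maximum.

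\begin{theorem}\label{CY}
Let $y\in H$ satisfy $\deg y>0$, $q(y)>0$ and $y^3=y\cdot R=0$. Let $x\in V$.

{\rm (1)} The class $y$ contains a unique bounded basic form $y_0\ge0$, smooth outside $Z$, with $y_0^2=aR$ for a constant $a>0$.

{\rm (2)} The class $x$ contains a bounded basic form $x_1$, smooth outside $Z$. There is a bounded basic function $g$, smooth outside $Z$, such that $(x_1+dd^cg)\wedge y_0$ is a constant multiple of $R$ on $X\setminus Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{2pos} and \cite{Sz}, there are $2$-positive solutions of
$$(y+dd^c\varphi)^2\wedge\omega=a_\eps(R\wedge\omega+\eps\omega^3),$$
and $a_\eps\to a=q(y)/\int R\wedge\omega$. The functions $(|\sigma|^2+\eps)^{1/2}$ are uniformly Lipschitz and semiconvex. So the $C^{1,1}$ estimate of Chu--McCleerey \cite{CM}, which needs no lower bound on the right side, applies. Outside $Z$ the Evans--Krylov theorem gives all higher estimates. We obtain a limit $y_0$ with $y_0^2\wedge\omega=aR\wedge\omega$.

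Outside $Z$ let $e=v/|v|$. There $\lambda\in\Gamma_2$, and $\lambda_3S_2-S_3=\lambda_3^2(\lambda_1+\lambda_2)\ge0$. Therefore
$$y_0^3\ \le\ 3a\lambda_3\,R\wedge\omega\ \le\ 3a\,y_0(e,\bar e)\,R\wedge\omega\ =\ 3a\,y_0\wedge R .$$
Both ends have integral $0$, so equality holds. Thus $\lambda_3=y_0(e,\bar e)=0$, which means that $y_0$ is semipositive and basic. It follows that $y_0^2=aR$. Two solutions differ by $dd^c$ of a basic function, which is constant by the strong maximum principle. This proves (1).

For small $\delta$, the class $y+\delta x$ satisfies the same hypotheses, with uniform estimates. Let $y_\delta$ be its solution. By uniqueness, $y_\delta\to y_0$ smoothly outside $Z$. Put $x_1=(y_{\delta_1}-y_0)/\delta_1$ for one fixed $\delta_1$, and write $y_\delta=y_0+\delta(x_1+dd^cg_\delta)$. Then $g_\delta$ is basic, and
$$(x_1+dd^cg_\delta)\wedge(y_0+y_\delta)=b_\delta R,$$
with bounded constants $b_\delta$. This equation is elliptic on transversals.

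If the oscillation of $g_\delta$ were unbounded, rescaling would give a nonconstant basic harmonic function, contradicting the maximum principle. So, up to constants, a subsequence converges to the required $g$.
\end{proof}

On local transversals outside $Z$, the form $y_0$ is a Ricci-flat K\"ahler metric, and $x_1+dd^cg$ is a harmonic form.

\section{Proof of Theorem \ref{main}}

In case (B), define two linear forms on the Dolbeault group $H^{1,1}_{\db}$:
$$\ell_1(x)=\int x\wedge\bar\gamma\wedge\de\omega,\qquad\ell_2(x)=\int x\wedge R .$$
If $x$ is closed, then $\ell_1(x)=i\,q(x,\alpha)$.

\begin{proposition}\label{h0}
We have $h=0$.
\end{proposition}

\begin{proof}
Suppose $h>0$. By Corollary \ref{alb} we are in case (B). Thus $h^{0,1}=h+1$, and no nonzero holomorphic $2$-form is $\de$-exact.

{\em Step 1: there is $\eta\in H^{1,0}\setminus\{0\}$ with $q(\alpha,i\eta\wedge\bar\eta)=0$.} Suppose not. The class $\eta\wedge\de\omega\in H^{3,1}$ pairs to zero with antiholomorphic $2$-forms, but not with $\bar\gamma\wedge\bar\eta$. Hence $h^{0,2}\ge h^{2,0}+h$. Proposition \ref{chi} gives $h^{0,2}\le h+h^{3,0}$, so $K_X$ is trivial.

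Since $\bar\gamma\wedge\bar\eta\ne0$ in $H^{0,2}$, Serre duality gives $h^{0,1}\ge3$. So $h=2$, and we may take $\sigma=\eta_1\wedge\eta_2$. This form has no zero, because a nonempty degeneracy locus would have codimension at most $2$.

Apply Theorem \ref{CY} to $y=y_0=\sum i\eta_j\wedge\bar\eta_j$ and $x=\alpha$. It represents $\alpha$ by $\sum a_{jk}\,i\eta_j\wedge\bar\eta_k$, with basic harmonic coefficients, which are therefore constant. As $q(\alpha)=0$, the matrix $(a_{jk})$ has rank one. Thus $\alpha=i\eta\wedge\bar\eta$ for some $\eta$, a contradiction.

{\em Step 2: the periods of $\eta$ form a lattice.} By Lemma \ref{HI}, $i\eta\wedge\bar\eta$ is proportional to $\alpha$. So we may arrange that $d\gamma=\eta\wedge\bar\eta$. We claim that $\eta\wedge\bar\eta$ spans the kernel of the cup product $\Lambda^2H^1(X,\C)\to H^2(X,\C)$.

Write an element of this kernel as
$$k^{2,0}+k^{1,1}+k^{0,2}+(\gamma+\bar\gamma)\wedge(\eta'+\bar\eta''),$$
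with $k^{p,r}\in\Lambda^pH^{1,0}\otimes\Lambda^r\overline{H^{1,0}}$ and $\eta',\eta''\in H^{1,0}$. Then $k^{2,0}+\gamma\wedge\eta'$ is $\de$-exact. Pairing it with $\bar\eta'\wedge\db\omega$ gives $q(\alpha,i\eta'\wedge\bar\eta')=0$. By Lemma \ref{HI}, $\eta\wedge\eta'=0$, so $\eta'=b\eta$.

Since $h\le2$, we can write $k^{2,0}=\eta_2\wedge\eta$. The form $(\eta_2+b\gamma)\wedge\eta$ is holomorphic and $\de$-exact, hence zero. Thus $\eta_2+b\gamma=F\eta$ with $\db F=-b\bar\eta$, and $F$ extends across the zeros of $\eta$ by Hartogs' theorem. This $F$ is pluriharmonic, hence constant. So $b=0$ and $k^{2,0}=0$. By conjugation, $\eta''=0$ and $k^{0,2}=0$.

Finally, $k^{1,1}$ is exact, so its class lies in $\C\alpha$. The space $H^{1,0}\otimes\overline{H^{1,0}}$ injects into $H_\C$: this is clear for $h=1$, and for $h=2$ the form $q$ is nondegenerate on it. The claim follows.

The kernel is defined over $\mathbb Q$, hence so is the plane spanned by $\Re\eta$ and $\Im\eta$. Integrating $\eta$ gives a nonconstant map to an elliptic curve. Its fibres are divisors, which is absurd.
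\end{proof}

By Corollary \ref{alt}, $K_X$ is now trivial, $W=\C\gamma$, and $H^0(T_X)=\C v$.

\begin{proposition}\label{y}
There is a class $y$ satisfying the hypotheses of Theorem \ref{CY}.
\end{proposition}

\begin{proof}
In case (A) take $y=\alpha$. Assume (B). By \eqref{seq} and Serre duality, $H^{0,1}=\C\bar\gamma$ and $H^{0,2}=\C\bar\sigma$. Moreover $\int\bar\gamma\wedge\Omega\wedge\bar\sigma\ne0$. Equivalently,
$$m=\int\gamma(v)\,\mu\neq0,\qquad\text{where }\mu=i\Omega\wedge\bar\Omega .$$
Adding $\de f$ to $\gamma$ does not change $m$.

{\em Step 1: $Z$ is empty.} Let $T=i\db\gamma'$ be a positive current in $\alpha$, where $\gamma'=\gamma+\de f$ with $f$ real. Since $\int T\wedge R=0$, we have $\iota_vT=0$. So $\gamma'(v)$ is holomorphic, and equal to a nonzero constant.

Locally $\gamma'=-\de\rho$ with $\rho$ plurisubharmonic, and $\rho$ varies linearly along the orbits. An orbit starting at distance $r$ from a zero of $v$ remains in the chart for a time of order $\log(1/r)$. Thus $\rho$ has a positive Lelong number at that zero.

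Regularizing $T$ as in Section 3 then gives metrics $\alpha+\eps\omega+dd^c\varphi$ whose volumes are bounded below. But these volumes are $O(\eps)$, by \eqref{vol}.

{\em Step 2: $\ell_1\ne0$.} Otherwise $\bar\gamma\wedge\de\omega=\db u$, by Serre duality. For large $k$, take $\theta=\omega+k\alpha+dd^c\varphi>0$ with $\theta^3=c_k\mu$. By \eqref{vol}, $c_k\to\infty$.

Put $B=\gamma\wedge\theta+u$. The $(3,1)$-form $\de B$ is $\db$-closed and pairs to zero with $\bar\sigma$, so it is $\db$-exact. Apply Corollary \ref{ker} to $\theta$. We get $F,\tau$, with $\de\tau=0$, such that $A=B+\de(F\theta)+\db\tau$ is $\theta$-primitive. We compute $[A]$.

The cross term of $B$ and $\db\tau$ vanishes, because $\de B$ is $\db$-exact and $\db\bar\tau=0$. Next,
$$[B]=\int i\gamma\wedge\bar\gamma\wedge\theta^2+2\Re\int iu\wedge\bar\gamma\wedge\theta+[u].$$
The last two terms have a sum $C$ independent of $k$, since $u\wedge\bar\gamma$ is $\db$-closed and $\theta-\omega$ is $\db$-exact. Also $2\,\db B\wedge\theta=\db(\gamma\wedge\theta^2)-\de(\bar\gamma\wedge\theta^2)$, whence
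$$i\int B\wedge\db(\bar F\theta)=\tfrac12\int\big(i\gamma\wedge\db\bar F+i\de\bar F\wedge\bar\gamma\big)\wedge\theta^2 .$$
Put $\gamma_1=\gamma+\de F$ and $\gamma_2=\gamma+\de\bar F$. With Lemma \ref{id}, these formulas give
$$0\ge[A]=C+\tfrac12\int(i\gamma_1\wedge\bar\gamma_1+i\gamma_2\wedge\bar\gamma_2)\wedge\theta^2 .$$
So $c_k\int|\gamma_1|_\theta^2\,\mu$ is bounded. On the other hand,
$$|m|^2\le\int|\gamma_1|^2_\theta\,\mu\cdot\int|v|^2_\theta\,\mu,$$
and the last integral equals $\int\theta\wedge R=\int\omega\wedge R$. This contradicts $c_k\to\infty$.

{\em Step 3: every class of $H^{1,1}_{\db}$ has a $d$-closed representative.} Let $\db x=0$. By Corollary \ref{ker}, we can make $A=\de x+\de(F\omega)+\db\tau$ primitive, with $\de\tau=0$. Stokes' theorem gives $[A]=[A(F,\tau)]$. So $A=0$ and $F$ is constant. As $\tau\in\C\sigma+{\rm Im}\,\de$, we may change $x$ within its class to get $\de x=-F\de\omega$.

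If $F\ne0$ occurs, there is $x_0$ with $\db x_0=0$ and $\de x_0=\de\omega$. Then $x_0$ and the closed classes span $H^{1,1}_{\db}$. For closed $x$ we have $\ell_1(x)=i\int x\wedge x_0\wedge\alpha$, and $\ell_1(x_0)=\frac i2\int x_0^2\wedge\alpha$. Both vanish since $\alpha$ is $\db$-exact. This contradicts Step 2.

{\em Step 4: there is $y\in H$ with $y\cdot R=0$ and $q(y,\alpha)>0$.} Otherwise, by Steps 2 and 3, $q(\cdot,\alpha)$ is a nonzero multiple of $\ell_2$ on $H$. For $x\in H$, the class of $\iota_vx$ in $H^{0,1}$ is a fixed nonzero multiple of $\ell_2(x)\bar\gamma$. The $\db$-closed form $\iota_v\de\omega$ is killed by $\ell_2$, and
$$\int\iota_v\de\omega\wedge x^2=2\int\de\omega\wedge x\wedge\iota_vx=C\ell_1(x)\ell_2(x),\qquad C\ne0 .$$
Take the real or imaginary part of a closed representative of $\iota_v\de\omega$. We get $z\in H$ with $\ell_2(z)=0$ and $z\cdot x^2=C'\ell_2(x)^2$ for all $x$, where $C'\neq0$. Polarizing, $z^2\cdot x=0$ for all $x$. Hence
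$$(x+tz)^3=x^3+3tC'\ell_2(x)^2 .$$
Choose $x$ with $q(x,\alpha)>0$, then $t$ making this cube positive. For large $k$, the class $x+tz+k\alpha$ contradicts Theorem \ref{nef}.

{\em Step 5.} For $y$ as in Step 4, $\iota_vy=\db f$ for some $f$. Choose a smooth $(1,0)$-form $\gamma_0$ with $\gamma_0(v)=1$. The form $y+\db(f\gamma_0)$ is killed by $\iota_v$, so its cube vanishes. Hence $y^3=0$. For large $k$, the class $y+k\alpha$ has all the required properties.
\end{proof}

\begin{corollary}\label{end}
Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
Clearly (1) implies (2) and (3). By Theorem \ref{known}(1), it suffices to contradict our standing assumption under (2) or (3).

Assume (2). Apply Theorem \ref{CY} to the class of Proposition \ref{y}, with $x=\Re c(\gamma)$ and $x=\Im c(\gamma)$. Adding to $\gamma$ a form $\de f$ with $f\in C^{1,1}$, we make $\db\gamma$ basic. Then $\gamma(v)$ is holomorphic, hence constant. Also $\de\gamma\in\C\sigma$.

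Suppose $\gamma(v)\ne0$. Then $Z$ is empty and $\gamma$ is smooth. The flow of $v$ preserves $\gamma$, hence the Hermitian metric $y_0+i\gamma\wedge\bar\gamma$. So ${\rm Aut}^0(X)$ is a closed group of isometries. It is compact, of complex dimension one, and its orbits are curves. This is absurd.

Suppose $\gamma(v)=0$. Then $\gamma$ is basic on $X\setminus Z$. Adding $\de g$, with $g$ bounded and basic, we arrange that $\db\gamma$ has constant trace with respect to $y_0$. On each transversal, $\db^*\db\gamma=i[\de,\Lambda]\db\gamma=0$, so $\gamma$ is harmonic for a Ricci-flat K\"ahler metric.

By Bochner's formula, the basic function $|\gamma|^2_{y_0}$ is subharmonic. It attains its maximum, so it is constant and $\gamma$ is parallel. Thus $\db\gamma=0$ outside $Z$. The potentials being bounded, $c(\gamma)=0$ in $H_\C$, again a contradiction.

Assume (3). By what precedes, $h^{2,0}=0$. Then \eqref{seq} gives $W=H^{1,0}$, and Corollary \ref{alb} gives $h=0$. So $h^{0,1}=0$. By Corollary \ref{ker}, $K_X$ is nontrivial and $1+h^{0,2}=\chi(\cO_X)\le0$, which is absurd.
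\end{proof}

\section{Two examples}

We now prove Theorem \ref{ex}. The first example is modelled on Inoue's surfaces $S^+$ \cite{In}. Invariant pluriclosed metrics on solvable groups of this kind are studied in \cite{FP}. The point here is the choice of a lattice which excludes all subvarieties.

\begin{proof}[Proof of Theorem \ref{ex}(1)]
The irreducible polynomial $t^4-t^3-t^2-t+1$ has roots $\lambda>1$, $\lambda^{-1}$, $\beta$ and $\bar\beta$, with $|\beta|=1$. Let $\mathbb H$ be the upper half-plane. For $a,b,c\in\R$ and $\zeta\in\C$, consider the automorphisms
\begin{align*}
f(w,z,u)&=\big(w+a,\ z+\zeta,\ u+bw+i\bar\zeta z+\tfrac i2|\zeta|^2+\tfrac12ab+c\big),\\
g(w,z,u)&=(\lambda w,\beta z,u)
\end{align*}
of $\mathbb H\times\C^2$. The maps $f$ form the Heisenberg group of the symplectic form $ba'-ab'-2\Im(\bar\zeta\zeta')$. This group acts simply transitively on each level set of $\Im w$. Conjugation by $g$ sends $(a,b,\zeta,c)$ to $(\lambda a,b/\lambda,\beta\zeta,c)$.

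Embed $\Z[\lambda]$ as a lattice $\Lambda\subset\R^2\times\C$, using the three roots $\lambda,\lambda^{-1},\beta$. Let $*$ be the involution $\lambda\mapsto\lambda^{-1}$. After rescaling the coordinates, and exchanging $\beta$ with $\bar\beta$ if necessary, the symplectic form becomes the integral form ${\rm Tr}\big((\lambda-\lambda^{-1})\xi\xi'^*\big)$. So $\Lambda\times\frac12\Z$ is a lattice normalized by $g$. Together with $g$, it acts freely and properly with compact quotient $X_1$.

Put $p=(\Im u-|z|^2/2)/\Im w$, so that $p\circ f=p+b$, and put
$$\phi_1=dw/\Im w,\qquad\phi_2=dz,\qquad\phi_3=du-p\,dw-i\bar z\,dz .$$
These forms are invariant, except that $g^*\phi_2=\beta\phi_2$. Omitting wedge signs, we have
$$d\phi_1=\tfrac i2\phi_1\bar\phi_1,\qquad d\phi_2=0,\qquad d\phi_3=\tfrac i2(\phi_3-\bar\phi_3)\phi_1+i\phi_2\bar\phi_2 .$$
It follows that $\db(\phi_3\bar\phi_3)=i\phi_2\bar\phi_2\bar\phi_3+\frac i2\phi_3\bar\phi_3\bar\phi_1$. Applying $\de$ to the two terms gives $\mp\frac12\phi_2\bar\phi_2\phi_3\bar\phi_1$. So $i\sum\phi_j\bar\phi_j$ is a pluriclosed metric.

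The form $\alpha=i\phi_1\bar\phi_1$ is exact and semipositive, so $X_1$ is not K\"ahler. The induced metric on $K_{X_1}$ has curvature $\alpha/2$.

On a compact curve $\alpha$ must vanish. The curve then lies in a leaf of $dw=0$. These leaves are isomorphic to $\C\times\C^*$, so there is no such curve.

On a compact surface the exact form $\alpha\wedge i\phi_2\bar\phi_2$ must vanish. The surface is then invariant under $\de/\de u$. An orbit of this field contains the central circles, and it projects to a line in the $b$-direction of $(\R^2\times\C)/\Lambda$. By irreducibility this line is dense. So the orbit has a closure of real dimension $5$, and there is no such surface.
\end{proof}

The second example is one of the nilmanifolds foliated in toroidal groups considered in \cite{FRR}.

\begin{proof}[Proof of Theorem \ref{ex}(2)]
Let $G$ be the simply connected nilpotent group with the left invariant complex structure
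$$d\phi_1=0,\qquad d\phi_2=i\phi_1\bar\phi_1,\qquad d\phi_3=\phi_1\wedge\Im\phi_2 .$$
Its Lie algebra is the free $2$-step algebra $U\oplus\Lambda^2U$, where $U=\C\times\R$ has coordinates $(\phi_1,\Im\phi_2)$. Choose a lattice of $U$ meeting $0\times\R$ trivially. It generates a lattice of $G$, with compact quotient $X_2$. The forms $\sigma=\phi_1\phi_2$ and $\phi_1\phi_2\phi_3$ are holomorphic and nowhere zero. Since $i\phi_1\bar\phi_1$ is exact, $X_2$ is not K\"ahler.

The complex line $\ell=\ker\sigma$ is the largest complex subspace of the centre. It is irrational, because $0\times\R$ is. Hence it is dense in the central $3$-torus.

The leaves of $\phi_1=0$ are groups $\C^2/\Z^3$, where $\Z^3$ is the central lattice. A compact curve would lie in a leaf and generate a compact complex subtorus there. This would make $\ell$ rational.

The form $\sigma\wedge\bar\sigma$ is a multiple of $d(\phi_3\bar\phi_1\bar\phi_2)$. So a compact surface is invariant under $\ell$, hence under the centre, and it is then a union of leaves. But the periods of $\phi_1$ have rank $3$, so no leaf has a closure of real dimension $4$.
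\end{proof}

\begin{remark}
By Theorem \ref{main} and Lemma \ref{W}, a pluriclosed threefold without nontrivial subvarieties which is not a torus has $h^{2,0}=0$ and $h^{0,1}=h^{1,0}+1$. The manifold $X_1$ shows that this case occurs. We do not classify it. In particular, we do not know whether it can occur with $b_1=0$.
\end{remark}

\end{document}
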